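\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gen}[1]{\langle#1\rangle}

\title{Hurwitz spaces of covers of elliptic curves\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over an algebraically closed field of odd
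characteristic $p$. We determine the components of the Hurwitz space of simply
branched covers of $E$ of genus $g$ and degree $d$ with monodromy group $S_d$.
The space is irreducible, as it is over $\mathbb{C}$ by a theorem of
Gabai--Kazez, unless $g=2$, $p\mid d$ and $E$ is supersingular. In that case it
has $\lceil|\SL_2(\ZZ/d)|/24p\rceil$ components.
\end{abstract}

\section{Introduction}

\subsection{}

Fix an algebraically closed field $k$ of characteristic $p>0$ and an elliptic
curve $E$ over $k$. A \emph{cover} of $E$ is a finite map $f:X\to E$ from a
smooth connected projective curve. It is \emph{primitive} if it does not factor
through an isogeny $E_1\to E$ of degree $>1$. Every cover of genus at least two
is a primitive cover followed by an isogeny. Primitive covers are separable,
because inseparable ones factor through Frobenius.

For $g,d\geq2$, let $\HH_{g,d}(E)$ be the moduli stack of primitive covers of
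genus $g$ and degree $d$. It is smooth of dimension $2g-2$. If $p\neq2$, the
classical Hurwitz space of simply branched covers with monodromy group $S_d$ is
a dense open substack (Lemma \ref{general}), so the two have the same
components. We call $(E,g,d)$ \emph{exceptional} if $g=2$, $p\mid d$ and $E$ is
supersingular.

\begin{thm}\label{main}
Let $g,d\geq2$. Suppose that $p\neq2$ or that $E$ is ordinary.
\begin{enumerate}
\item[(a)] If $(E,g,d)$ is not exceptional, then $\HH_{g,d}(E)$ is nonempty and
irreducible.
\item[(b)] If $(E,g,d)$ is exceptional, then $\HH_{g,d}(E)$ has exactly
\[
  \left\lceil\frac{|\SL_2(\ZZ/d)|}{24p}\right\rceil
\]
irreducible components. In particular, it is reducible unless $d=p\in\{3,5\}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{maincor}
Let $g,d\geq2$.
\begin{enumerate}
\item[(a)] Suppose that $p\neq2$ and that $(E,g,d)$ is not exceptional. Two
simply branched covers of $E$ of genus $g$ and degree $d$ can be deformed into
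each other if and only if their fundamental groups have the same image in
$\pi_1(E)$.
\item[(b)] In every characteristic, the curves of genus $g$ which admit a
primitive map of degree $d$ to some elliptic curve form an irreducible subset of
the moduli space of curves.
\end{enumerate}
\end{cor}

Over $\mathbb{C}$, Gabai and Kazez \cite{GK} proved that the Hurwitz space of
primitive simply branched covers of any curve is irreducible. See also
\cite{GHS} and \cite{Kanev} for covers with many branch points. Bujokas
\cite{Bujokas} gave an algebraic proof for an elliptic base. He points out that
his key deformation-theoretic result is known only in characteristic zero. For
$p>d$, Fulton's specialization method \cite{Fulton} reduces the question to
characteristic zero. For $g=2$ and $p\nmid2d$, Kani \cite{Kani03} described the
Hurwitz space by a modular curve.

The range $p\leq d$ was left open by Fulton even for covers of $\PP^1$. That case
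has been settled by Christ, He and Tyomkin \cite{CHT2}: the classical Hurwitz
spaces are irreducible in all characteristics. Theorem \ref{main} solves the
corresponding problem for a base of genus one, and part (b) shows that the
theorem of Gabai--Kazez does not hold in all characteristics. For $p=7$, for
instance, the covers of a supersingular curve of genus $2$ and degree $7$ form
two components.

There are no simply branched covers in characteristic $2$. Theorem \ref{main}
still applies there, except to the one supersingular curve. We do not treat that
curve, nor base curves of genus at least two; see \S\ref{open}.

\subsection{}

The outline of the proof is that of \cite{Bujokas}. One shows that every
component contains a nodal cover in its closure, and then connects the nodal
covers by gluing and smoothing, using induction on $g$. For $p\leq d$ there are
two obstacles. The characteristic zero theory of curves on $E\times\PP^1$, which
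produces the nodal cover, is not available. Moreover, a limit of separable covers
may be inseparable, and different components can meet at such a limit.

We overcome the first obstacle by letting a curve in $E\times\GG_m$ pass through
points whose second coordinates have different valuations (Proposition
\ref{floors}). This is the idea of the floor diagrams of Brugall\'e and Mikhalkin
\cite{BM}. They were developed for surfaces fibred over an elliptic curve in
\cite{BGM} and \cite{Blomme}, and stretched points were applied to
irreducibility in characteristic $p$ in \cite{CHT1}. Our argument uses no
valuation on $E$, so it works for supersingular curves. For the second obstacle,
we degenerate until the abelian part of the Jacobian is a surface. Only finitely
many such surfaces can occur in an inseparable limit of separable covers
(Proposition \ref{separable}).

In genus two we use the description of covers by gluing elliptic curves along
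their torsion, due to Frey and Kani \cite{FK}, \cite{Kani97}. The families that
appear in the exceptional case are instances of Moret-Bailly's pencils
\cite{MB}.

\section{Degeneration of covers}

\subsection{Deformation of stable maps}\label{deform}

Let $\M=\M_{g,d}(E)$ be the stack of stable maps $f:X\to E$ of genus $g\geq2$ and
degree $d\geq1$ which contract no connected subcurve of positive arithmetic
genus. It is the open substack of Kontsevich's stack on which $R^1f_*\OO_X=0$. We
often write $X$ for the map $f$. A \emph{component} of $\M$ is an irreducible
component. We call $X$ \emph{separable} if $f$ is finite and generically \'etale
on every component of $X$.

Let $\Lambda(X)$ be the image of $\pi_1(X)$ in
\[
  \pi:=\pi_1(E)\cong\prod_{\ell\neq p}\ZZ_\ell^2\times\ZZ_p^{\epsilon},
\]
where $\epsilon=1$ if $E$ is ordinary and $\epsilon=0$ otherwise. This subgroup
is locally constant on $\M$, since the number of connected components of the
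pullback of an \'etale cover of $E$ is locally constant. A cover is primitive if
and only if it is separable and $\Lambda(X)=\pi$. For an open subgroup
$\Lambda\subset\pi$, let $E_\Lambda\to E$ be the \'etale isogeny with kernel
$\pi/\Lambda$.

\begin{lem}\label{dim}
\begin{enumerate}
\item[(i)] The locus of curves with $\delta$ nodes in $\M$ has dimension at most
$2g-2-\delta$. Every component of $\M$ has dimension $2g-2$, and its general
member is a smooth curve.
\item[(ii)] Let $C$ be a component of $\M$, let $X\in C$, and let $\nu$ be a node
of $X$. Then $X$ lies on an irreducible closed subset of $C$ of dimension $2g-3$
whose general member has exactly one node, which specializes to $\nu$.
\item[(iii)] The stack $\M$ is smooth at every separable $X$. The formal
deformations of such a map are the products of the deformations of its germs at
the points where it is not \'etale.
\end{enumerate}
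\end{lem}

\begin{proof}
If $X$ is separable, the cotangent complex of $f$ is a sheaf of finite length and
of projective dimension at most one. Hence the obstruction group
$\mathrm{Ext}^2$ vanishes. The product decomposition is formal patching, since
$f$ deforms uniquely where it is \'etale. This proves (iii). If $X$ is also
smooth, the tangent space $H^0(X,f^*T_E/T_X)$ has dimension $2g-2$.

Now let $X$ have $\delta$ nodes. Let $X_i$ be the normalizations of the
components which are not contracted, and $g_i\geq1$ their genera. Each map
$X_i\to E$ is a separable cover followed by a power of Frobenius. So it depends
on $2g_i-2$ parameters, whether or not it is separable.

Let $Z$ be a connected component of a fibre of $f$ which contains a node. It is a
single node, or a tree of $c\geq1$ rational curves; put $c=0$ in the first case.
Let $a$ be the number of points of $\coprod X_i$ above $Z$. Then $Z$ contains
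$a+c-1$ nodes and contributes $a-c-1$ parameters: one for its image in $E$, and
$a-c-2$ for the moduli of the tree. Since
\[
  2g-2=\sum_i(2g_i-2)+\sum_Z2(a-1),
\]
the number of parameters is at most $2g-2-\delta$.

On the other hand, every component of $\M$ has dimension at least
$3g-3+\chi(f^*T_E)=2g-2$, see \cite[II.1.7]{Kollar}. This proves (i). The locus
where $\nu$ persists is locally cut out by one equation, so (ii) follows from
(i).
\end{proof}

Call a component of $\M$ \emph{primitive} if its general member is a primitive
cover. The primitive components are the closures of the components of
$\HH_{g,d}(E)$. Every component of $\M$ arises from a primitive component of some
$\M_{g,n}(E_1)$ by composing with an isogeny $E_1\to E$. A separable $X$ lies on
exactly one component, and that component is primitive if and only if
$\Lambda(X)=\pi$.

For $d\geq2$, primitive components exist. Indeed, glue $E$ and an isogeny
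$A\to E$ of degree $d-1$ at $g-1$ pairs of points. The smooth curves near the
resulting map are separable and have $\Lambda=\pi$.

\subsection{The general cover}

\begin{lem}\label{general}
Let $f:X\to E$ be a general member of a component of $\HH_{g,d}(E)$, and let
$a\in E(k)$.
\begin{enumerate}
\item[(i)] Every fibre of $f$ has at least $d-1$ points, and the monodromy group
of $f$ is $S_d$.
\item[(ii)] The curve $\{(x,x')\mid x\neq x',\ f(x')=f(x)+a\}$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
Take for $f$ the geometric generic member. The generic fibre of a deformation of
$f$ is again a generic member. By Lemma \ref{dim} (iii) we may deform the germs
$y=F(u)$ at the ramification points independently.

First deform each germ to $F(u)+su+s'u^2$. A point of ramification index at least
$3$ satisfies
\[
  F'(u)+s+2s'u=0,\qquad F^{[2]}(u)+s'=0,
\]
where $F^{[2]}$ is the second Hasse derivative. These equations define a curve,
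which cannot dominate the $(s,s')$-plane. So all ramification indices of $f$ are
equal to $2$. Next translate each germ by its own formal parameter of $E$. This
shows that the images of two distinct ramification points never differ by an
element of $E(k)$.

Thus every fibre has at least $d-1$ points, and the inertia groups are generated
by transpositions. Suppose that $f$ factors as $X\to Y\to E$, with both degrees
$>1$. If $Y\to E$ were ramified, some fibre of $f$ would have at most $d-2$
points. So $Y\to E$ is \'etale, which is impossible as $f$ is primitive. The
monodromy group is therefore a primitive permutation group containing a
transposition, hence equal to $S_d$.

For $a=0$, (ii) follows from double transitivity. For $a\neq0$, the covers $f$
and $f+a$ have disjoint branch loci. Their joint monodromy group in
$S_d\times S_d$ surjects onto both factors and contains elements $(\tau,1)$ and
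$(1,\tau')$ with transpositions $\tau,\tau'$. So it is $S_d\times S_d$, and (ii)
follows.
\end{proof}

\subsection{Gluing}

Let $g\geq3$. We define two kinds of closed subsets of $\M_{g,d}(E)$.

Let $\alpha:E_1\to E$ be an isogeny and $a\in E_1(k)$ a point of its kernel. Let
$C_1$ be a primitive component of $\M_{g-1,n}(E_1)$, where $d=n\deg\alpha$. Take
any finite map $f_1:X_1\to E_1$ in $C_1$ and any distinct smooth points
$x,x'\in X_1$ with $f_1(x')=f_1(x)+a$. Then $\alpha\circ f_1$ descends to the
curve obtained by identifying $x$ with $x'$. Let $S(\alpha,a,C_1)$ be the closure
of the set of all these maps.

Let $A\to E$ be an isogeny of degree $e<d$, and $C_1$ any component of
$\M_{g-1,d-e}(E)$. Take any finite map $X_1\to E$ in $C_1$, and glue a smooth
point of $X_1$ to a point of $A$ with the same image. Let $T(C_1,A)$ be the
closure of the set of all these maps $X_1\cup A\to E$.

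\begin{lem}\label{glue}
The sets $S(\alpha,a,C_1)$ and $T(C_1,A)$ are irreducible. A subset as in Lemma
\ref{dim} (ii) is of the form $S(\alpha,a,C_1)$ if $\nu$ is nonseparating. It is
of the form $T(C_1,A)$ if $\nu$ separates off a subcurve of genus one.
\end{lem}

\begin{proof}
The triples $(f_1,x,x')$ are cut out by one equation in a smooth family of
surfaces over the finite maps in $C_1$. The fibres of this locus are curves, so
each of its irreducible components dominates $C_1$. The general fibre is
irreducible by Lemma \ref{general}. Hence $S(\alpha,a,C_1)$ is irreducible.

The gluing data for $T(C_1,A)$ form a finite flat cover of the irreducible space
of pairs $(X_1,x)$. Translations by the kernel of $A\to E$ act transitively on
its fibres, and they do not change the glued map. Hence $T(C_1,A)$ is
irreducible.

Every one-nodal map of either type lies in one of these finitely many sets. They
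have dimension at most $2g-3$ by Lemma \ref{dim} (i), and the last two assertions
follow.
\end{proof}

\subsection{Degeneration to curves of genus one}

\begin{prop}\label{floors}
Every component $C$ of $\M_{g,d}(E)$ contains a map all of whose noncontracted
components have geometric genus one.
\end{prop}

\begin{proof}
We may assume that $C$ is primitive.

\emph{Step 1: a family of curves in $E\times\GG_m$.} Let $L=\OO_E(e\cdot0)$, with
$e$ large. Consider the pairs $(f,\varphi)$, where $f:X\to E$ is a primitive
cover in $C$ and $\varphi\in H^0(X,f^*L)$ generates $k(X)$ over $k(E)$. They form
an irreducible family of dimension
\[
  (2g-2)+(de-g+1)=de+g-1.
\]
Such a pair is determined by the minimal polynomial $z^d+c_1z^{d-1}+\dots+c_d$ of
$\varphi$, where $c_i\in H^0(E,L^i)$. We have $h^0(L^d)=de$. So there is an
irreducible $g$-dimensional family $V$ of these polynomials on which $c_d$ is
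constant up to a scalar. For all members of $V$, the zeros and poles of the
rational function $\varphi$ lie above a fixed finite subset of $E(k)$.

The members of $V$ define distinct irreducible curves in $E\times\GG_m$. Hence
some member passes through $g$ general points. Indeed, the members through $j<g$
general points form a family of dimension $g-j>0$, so their union is dense.

\emph{Step 2: choice of the points.} Let $(z_1,\dots,z_g,u_1,\dots,u_g)$ be a
generic point of $E^g\times\GG_m^g$ over $k$, with values in an algebraically
closed field $\kappa$. The points $(z_i,u_it^i)$, with values in $\kappa((t))$,
form a generic point of $(E\times\GG_m)^g$. Over a finite extension $K$ of
$\kappa((t))$, we therefore find a member $(f:X\to E,\varphi)$ of $V$ and points
$x_i\in X(K)$ with
\[
  f(x_i)=z_i,\qquad\varphi(x_i)=u_it^i\qquad(1\leq i\leq g).
\]
After enlarging $K$, choose a semistable model of $X$ over which $f$ extends. We
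require that the $x_i$ and the zeros and poles of $\varphi$ specialize to
distinct smooth points, and that the components $X_w$ of the special fibre are
smooth. Let $\Gamma$ be the dual graph.

For a vertex $w$, let $\lambda(w)$ be the valuation of $\varphi$ along $X_w$.
Dividing $\varphi$ by a constant of that valuation and reducing, we get a nonzero
rational function $\varphi_w$ on $X_w$. Its divisor is supported on the nodes and
on the reductions of the zeros and poles of $\varphi$. For an edge $\varepsilon$
from $w$ to $w'$, let $m(w,\varepsilon)$ be the order of $\varphi_w$ at the node
$\varepsilon$. On the annulus belonging to $\varepsilon$, the function $\varphi$
is a monomial times a unit. Therefore $m(w',\varepsilon)=-m(w,\varepsilon)$, and
$m(w,\varepsilon)$ has the same sign as $\lambda(w')-\lambda(w)$.

Let $y_\varepsilon\in E(\kappa)$ be the image of the node $\varepsilon$. For
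every vertex $w$ we have, in the group $E(\kappa)$,
\begin{equation}\label{abel}
  \sum_{\varepsilon\ni w}m(w,\varepsilon)\,y_\varepsilon\in E(k).
\end{equation}
Indeed, the image of the divisor of $\varphi_w$ sums to zero in $E(\kappa)$. This
is Abel's theorem if $X_w$ is not contracted, and it is clear otherwise. The
terms omitted in \eqref{abel} lie in $E(k)$ by Step 1.

\emph{Step 3: counting the genus.} Let $X_{w_i}$ be the component to which $x_i$
specializes. The numbers $\lambda(w_i)$ are the valuations of the $t^i$, so they
are distinct. Let $I$ be the set of those $i$ for which no noncontracted vertex
$w$ has $\lambda(w)=\lambda(w_i)$. There are then at least $g-|I|$ noncontracted
vertices.

For $i\in I$, let $Z_i$ be the maximal connected contracted subcurve containing
$X_{w_i}$. It maps to $z_i$. So the $Z_i$ are disjoint, and no zero or pole of
$\varphi$ specializes to them.

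We claim that some edge $\varepsilon_i$ joining $Z_i$ to a noncontracted
component has $m\neq0$. Suppose not, and let $w$ be a vertex of $Z_i$ at which
$\lambda$ is maximal. The numbers $m(w,\varepsilon)$ are all $\leq0$ and have sum
zero, so they vanish. Repeating this at the neighbours of $w$, we find that
$\lambda$ is constant on $Z_i$ and takes the same value on the adjacent
noncontracted components. This contradicts $i\in I$.

The graph $\Gamma'$ obtained by deleting the edges $\varepsilon_i$, $i\in I$, is
connected. Otherwise, add up \eqref{abel} over the vertices of one connected
component of $\Gamma'$. The edges with both ends in it cancel. What remains is a
relation $\sum m_iz_i\in E(k)$, with integers $m_i$ that are not all zero. This
is impossible, because $(z_1,\dots,z_g)$ is generic.

So $b_1(\Gamma)=|I|+b_1(\Gamma')$. The graph $\Gamma'$ still contains the dual
graphs of all maximal connected contracted subcurves $Z$. Hence
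\[
  g=\sum_wg(X_w)+b_1(\Gamma)
  \;\geq\sum_{w\text{ noncontracted}}g(X_w)+\sum_Zp_a(Z)+|I|
  \;\geq\;g.
\]
Equality holds throughout. Thus every noncontracted component has genus one, and
every $Z$ has arithmetic genus zero. The stabilization of the special fibre is a
$\kappa$-point of $C$ with the required property. That property is
constructible, so there is also such a $k$-point.
\end{proof}

\section{The main result}

From now on we assume that $p\neq2$ or that $E$ is ordinary. This assumption
passes to all curves isogenous to $E$.

\subsection{The case $g=2$}\label{g2}

Let $\N_d$ be the stack of pairs $(B,u)$, where $B$ is a principally polarized
abelian surface and $u:B\to E$ is a homomorphism with $u\circ u^\vee=d$. It is of
finite type, and each $B$ carries only finitely many $u$. A cover $f:X\to E$ of
genus two and degree $d$ gives the pair $(J(X),f_*)$. By Torelli's theorem, two
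covers give isomorphic pairs if and only if they differ by a translation of $E$.

In the pairs that do not arise in this way, $B$ is a product $A\times A'$ of
elliptic curves and $u=(u_1,u_2)$, with $\deg u_1+\deg u_2=d$. There are finitely
many such pairs with $u_1,u_2\neq0$, and the others depend on one parameter.
Together with Lemma \ref{dim}, this shows:
\begin{equation}\label{dimN}
  \begin{gathered}
  \dim\N_d\leq1,\text{ and the covers in any component of }\M_{2,d}(E)\\
  \text{give infinitely many pairs.}
  \end{gathered}
\end{equation}

\begin{prop}\label{genus2}
Theorem \ref{main} holds for $g=2$. Moreover, let $C$ be a primitive component of
$\M_{2,d}(E)$.
\begin{enumerate}
\item[(i)] In the nonexceptional case, $C$ contains an irreducible nodal curve.
\item[(ii)] In the exceptional case, $C$ contains a union $A\cup A'$ of two
\'etale covers of $E$ meeting in one point.
\end{enumerate}
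\end{prop}

\begin{proof}
A cover is primitive if and only if the group scheme $E':=\ker u$ is an elliptic
curve; we then call the pair $(B,u)$ primitive. In that case $u^\vee$ embeds $E$
in $B$, and $E\cap E'=E[d]$. The kernel of the polarization induced on $E'$ is
also $E\cap E'$, so $E\cap E'=E'[d]$. It follows that $B$ is the quotient of
$E\times E'$ by the graph of an isomorphism of group schemes
\[
  \psi:E[d]\to E'[d].
\]
The polarization of $B$ pulls back to $d$ times the product polarization. By
descent of polarizations \cite[\S23]{Mumford}, the isomorphisms $\psi$ that occur
are exactly the anti-isometries for the Weil pairings. So primitive pairs
correspond to pairs $(E',\psi)$.

As $d\geq2$, a primitive pair with $B$ a product has $u_1,u_2\neq0$. So all but
finitely many primitive pairs come from $\HH_{2,d}(E)$. The components of
$\HH_{2,d}(E)$ are disjoint and stable under translation. Hence their images in
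$\N_d$ are disjoint irreducible constructible sets of dimension one. To count
them, it suffices to divide the pairs $(E',\psi)$, up to finitely many, into
disjoint irreducible one-parameter families. Write $d=p^rm$ with $p\nmid m$.

\emph{The nonexceptional case.} If $r=0$, the pairs $(E',\psi)$ are parametrized
by the modular curve of level $m$ with fixed Weil pairing, which is irreducible.
If $r>0$, then $E$ and $E'$ are ordinary. The $p$-part of $\psi$ amounts to an
isomorphism between the subgroups $\mu_{p^r}$, that is, to an Igusa structure on
$E'$. The Igusa curve over the modular curve is again irreducible
\cite[\S\S10.9, 12.6]{KM}. After adding an auxiliary level and pulling back by a
power of Frobenius, which splits $E'[p^r]$, it carries a family of pairs
$(E',\psi)$. So $\HH_{2,d}(E)$ is irreducible.

The group $\pi$ has a quotient $\pi/\Lambda\cong\ZZ/d$. On $E_\Lambda$, identify
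two points which differ by a generator of $\pi/\Lambda$. The result is separable
and its fundamental group maps onto $\pi$. So it lies on $C$, proving (i).

\emph{The exceptional case.} Here $p$ is odd and $E'$ is supersingular. The
$p$-divisible groups of $E$ and $E'$ are isomorphic. Their Dieudonn\'e module has
a basis $x,Fx$ over $W=W(k)$, with $Fx=Vx$. The endomorphisms of $E[p^r]$ are
thus given by $x\mapsto ax+bFx$, where $a,b\in W/p^r$ satisfy
\[
  \sigma^2(a)=a,\qquad\sigma^2(b)\equiv b\pmod{p^{r-1}}.
\]
Such an endomorphism multiplies the Weil pairing by its determinant
$a\sigma(a)-pb\sigma(b)$. The norm $W(\FF_{p^2})^\times\to\ZZ_p^\times$ is
surjective. So anti-isometries $\psi$ exist for every supersingular $E'$. They
form a torsor under $\SL_2(\ZZ/m)\times U$, where $U$ is the group of
endomorphisms of determinant one.

Let $U^0\subset U$ be the normal subgroup with $a=1$ and $b\equiv0$ modulo
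$p^{r-1}$. Its elements are the maps $1+i\circ c\circ q$. Here
$q:E[p^r]\to\alpha_p$ is a fixed surjection, $i:\alpha_p\to E[p^r]$ is the
inclusion, and $c\in\mathrm{End}(\alpha_p)=k$. So each orbit of $U^0$ is a family
of anti-isometries parametrized by $\AA^1$. There are $p^{2r-2}$ choices for $b$
modulo $p^{r-1}$, and for each of them $(p+1)p^{r-1}$ choices for $a$. Hence
$[U:U^0]=(p+1)p^{3r-3}$.

The components of $\HH_{2,d}(E)$ therefore correspond to the curves $E'$ together
with an $\Aut(E')$-orbit on a set of $|\SL_2(\ZZ/m)|(p+1)p^{3r-3}$ families. An
automorphism $\gamma\neq1$ of $E'$ fixes a family if and only if $\gamma-1$ kills
$E'[m]$ and the kernel of $F^{2r-1}$. Then $d^2/p$ divides $\deg(\gamma-1)\leq4$,
which forces $d=p=3$. In all other cases the action is free. The mass formula
$\sum_{E'}|\Aut(E')|^{-1}=(p-1)/24$ then gives
\[
  |\SL_2(\ZZ/m)|\,(p+1)p^{3r-3}\cdot\frac{p-1}{24}=\frac{|\SL_2(\ZZ/d)|}{24p}
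\]
components. If $d=p=3$, there is a single curve $E'$. Its $12$ automorphisms act
on $4$ families with stabilizers of order $3$, so there is one component. This
proves Theorem \ref{main} (b).

Finally, let $(B_c,u_c)$, $c\in\AA^1$, be the family belonging to $C$. The
surfaces $B_c$ are quotients of a fixed surface by group schemes of $p$-power
order, so $B_c[2]$ is constant. We obtain a nonconstant map from $\AA^1$ to the
moduli space of principally polarized abelian surfaces with level $2$ structure.
The Jacobian locus in that space is the moduli space of six ordered points on
$\PP^1$ \cite{Igusa}. It receives no nonconstant map from $\AA^1$, since the
cross-ratios are units.

So some $B_c$ is a product $A\times A'$, and the stable limit of the covers at
this point is a map $A\cup A'\to E$ in $C$. An isogeny of supersingular curves is
inseparable if and only if its degree is divisible by $p$. The degrees of $A$ and
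$A'$ have sum $d$, so if one of them were inseparable, both would be. Then $u_c$
would not be primitive. This proves (ii).
\end{proof}

\subsection{Separable degenerations}

\begin{lem}\label{loop}
For $g\geq3$, every component $C$ of $\M_{g,d}(E)$ contains a set
$S(\alpha,a,C_1)$.
\end{lem}

\begin{proof}
By Lemmas \ref{dim} and \ref{glue}, it suffices to find a member of $C$ with a
nonseparating node. We use induction on $g$, and suppose that there is none.

The dual graph of the map in Proposition \ref{floors} is then a tree. By
stability its leaves are not contracted, so they have genus one. Keeping the node
of one leaf, we see that $C$ contains a set $T(C_1,A_0)$. For any such set, no
finite map in $C_1$ has a nonseparating node. By induction this forces $g=3$. By
Proposition \ref{genus2} (i), it also forces $C_1$ to be the composite of an
exceptional primitive component with an isogeny $\alpha$. In particular, $E$ is
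supersingular and $p$ is odd.

Among the sets $T(C_1,A_0)\subset C$, choose one for which the inseparable degree
$q$ of $\alpha$ is minimal. Let $d_0$ be the degree of $A_0\to E$. By Proposition
\ref{genus2} (ii), $C_1$ contains a curve $A\cup A'$ whose components have
degrees $qa$ and $qa'$ over $E$, where $p\nmid aa'$ and $p\mid a+a'$.

Attach $A_0$ to $A$. The resulting chain lies in $C$. Keeping the node between
$A$ and $A'$, we obtain a set $T(C_1',A')\subset C$ with $A\cup A_0\in C_1'$. Let
$q'$ be the inseparable degree of the general member of $C_1'$. Factoring through
a given power of Frobenius is a closed condition, because Kontsevich's stacks are
proper. Hence $q'\leq q$, and $q'=q$ by minimality. Since $C_1'$ also comes from
an exceptional component, $pq$ divides $qa+d_0$.

Attaching $A_0$ to $A'$ instead, we find that $pq$ divides $qa'+d_0$. So
$a\equiv a'\equiv-a$ modulo $p$. This is impossible, as $p$ is odd and
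$p\nmid a$.
\end{proof}

\begin{prop}\label{separable}
Let $g\geq3$, and let $C$ be a primitive component of $\M_{g,d}(E)$ which
contains $S(\alpha,a,C_1)$. Then $\alpha$ is \'etale, and $a$ generates its
kernel.
\end{prop}

\begin{proof}
We prove the following statement along with the proposition, by induction on
$g\geq2$.
\begin{quote}
$(*)$ For every primitive component $C$ of $\M_{g,d}(E)$ there is a component
$C_2$ of $\M_{2,d}(E)$ whose general member is separable and is the normalization
of an irreducible member of $C$.
\end{quote}
For $g=2$ this is trivial. Let $g\geq3$ and $S(\alpha,a,C_1)\subset C$; such a
set exists by Lemma \ref{loop}. Apply $(*)$ to $C_1$. We get irreducible
separable curves $f_1:X_1\to E_1$ in $C_1$ whose normalizations fill a dense
subset of a component of $\M_{2,n}(E_1)$. Let $C_2$ be the composite of that
component with $\alpha$.

As $f_1$ is separable of degree $n\geq2$, there are distinct smooth points
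$x,x'$ with $f_1(x')=f_1(x)+a$. Identify them. This shows that the general member
$\tilde f:\tilde X\to E$ of $C_2$ is the normalization of an irreducible curve
$X_0\in C$. It remains to prove that $\tilde f$ is separable.

Choose a family $f:\X\to E$ over $R=k[[t]]$ whose special fibre is $X_0$ and
whose generic fibre is a primitive cover. The scheme $\J=\mathrm{Pic}^0_{\X/R}$
is semiabelian, and the norm defines a homomorphism $f_*:\J\to E_R$. We use the
Raynaud extension \cite[Chapters II and III]{FC}. The formal completion of $\J$
is an extension of the completion of a principally polarized abelian scheme $B/R$
by a formal torus, and the special fibre of $B$ is the Jacobian of $\tilde X$
with its canonical polarization.

The map $f_*$ kills the torus. So it induces a homomorphism $u:B\to E_R$ with
special fibre $\tilde f_*$. By rigidity $u\circ u^\vee=d$, and $(B,u)$ is an
$R$-point of $\N_d$. The differential of $f_*$ is nonzero, because the generic
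fibre of $f$ is separable. It factors through $du$, so $du\neq0$ on the generic
fibre.

Thus $(J(\tilde X),\tilde f_*)$ lies in the closure of the open subset of $\N_d$
where $du\neq0$. By \eqref{dimN}, only finitely many points of that closure lie
outside the open subset, whereas $C_2$ gives infinitely many pairs. Hence
$\tilde f$ is separable. This proves $(*)$ and shows that $\alpha$ is \'etale.

Finally, for a member $X$ of $S(\alpha,a,C_1)$, the group $\pi/\Lambda(X)$ is the
quotient of $\ker\alpha$ by $\gen{a}$. It is trivial because $C$ is primitive.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{main}]
Nonemptiness was shown in \S\ref{deform}, and the case $g=2$ is Proposition
\ref{genus2}. Let $g\geq3$, and assume the theorem in smaller genus for all
curves isogenous to $E$. Let $C$ be a primitive component of $\M_{g,d}(E)$. By
Lemma \ref{loop} and Proposition \ref{separable}, it contains a set
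$S(\alpha,a,C_1)$, where $\alpha:E_1\to E$ is \'etale and $a$ generates
$\ker\alpha$. Write $d=mn$ with $m=\deg\alpha$.

We will show that $C$ contains a separable map which does not depend on $C$. By
Lemma \ref{dim} (iii), this proves that $C$ is unique. The same lemma shows that
if an irreducible subset of $\M$ meets $C$ in a separable map, then it is
contained in $C$. We use this throughout.

\medskip
\emph{Case 1: $(E,g-1,d)$ is not exceptional.} Then neither is $(E_1,g-1,n)$. By
induction, $C_1$ is the only primitive component of $\M_{g-1,n}(E_1)$, and
$\M_{g-1,d}(E)$ has a unique primitive component $C_0$. We show that $C$ contains
$S(\mathrm{id},0,C_0)$.

We construct a separable cover $h:Y\to E_1$ of genus $g-2$ and degree $n$, with
four distinct points $x,x',y,y'$ such that
\[
  h(x')=h(x)+a,\qquad h(y')=h(y).
\]
If $g\geq4$, take any primitive cover and any such points. If $g=3$, then
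$\ZZ/d$ is a quotient of $\pi$. By the structure of $\pi$, there is a cyclic
\'etale isogeny $Y\to E$ of degree $d$ which factors through $\alpha$, and a
generator $b$ of its kernel which maps to $a$. Take $x'=x+b$ and $y'=y+mb$, with
$x$ and $y$ general.

In both cases, the fundamental group of $Y/(y\sim y')$ maps onto $\pi_1(E_1)$,
and that of $Y/(x\sim x')$ maps onto $\pi$. So the first curve lies in $C_1$ and
the second in $C_0$. Identifying both pairs of points gives a separable map which
lies in $S(\alpha,a,C_1)$ and in $S(\mathrm{id},0,C_0)$. Hence
$S(\mathrm{id},0,C_0)\subset C$.

\medskip
\emph{Case 2: $g=3$, $p\mid d$ and $E$ is supersingular.} Now $p$ is odd, and the
\'etale covers of $E$ have degree prime to $p$. For $0\neq b\in\pi/\Lambda$, let
$E_\Lambda[b]$ be the genus two curve obtained from $E_\Lambda$ by identifying
two points that differ by $b$. All unions below are taken along one point. We
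have two ways to pass from one separable member of $C$ to another.
\begin{enumerate}
\item[(A)] Suppose that $C$ contains a separable curve $X_1\cup A$, where $A$ has
genus one, and $X_1$ has genus two and degree prime to $p$. Then $C$ contains
$X_1'\cup A$ for every separable $X_1'$ of genus two and of the same degree with
$\Lambda(X_1')=\Lambda(X_1)$, and for every choice of the point of attachment.
\item[(B)] Suppose that $C$ contains $E_\Lambda[b]\cup E_{\Lambda'}$. Then it
contains $E_\Lambda[b']\cup E_{\Lambda'}$ for every nonzero $b'\equiv b$ modulo
$\Lambda+\Lambda'$.
\end{enumerate}
For (A), lift $X_1$ and $X_1'$ to $E_{\Lambda(X_1)}$. By Proposition \ref{genus2}
the lifts lie on the same component, so both glued curves lie in the same set
$T(\,\cdot\,,A)$. For (B), both curves lie in the set $S$ formed from the isogeny
$E_{\Lambda+\Lambda'}\to E$, the class of $b$, and the component containing
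$E_\Lambda\cup E_{\Lambda'}$.

By Proposition \ref{genus2} (ii), $C_1$ contains a curve
$E_\Lambda\cup E_{\Lambda'}$, where $\Lambda+\Lambda'=\pi_1(E_1)$. The indices
$\delta$ and $\delta'$ of $\Lambda$ and $\Lambda'$ in $\pi$ have sum $d$. As $p$
is odd, they are not both $\equiv1$ modulo $p$. Say $\delta\not\equiv1$; in
particular $\delta\geq2$. Then $C$ contains $E_\Lambda[b]\cup E_{\Lambda'}$ for
every nonzero $b\in\pi/\Lambda$ lifting $a$.

We may assume that $\pi/\Lambda$ is cyclic. To see this, choose a basis $e_1,e_2$
of $\pi$ over $\prod_{\ell\neq p}\ZZ_\ell$ such that $e_1$ maps to $a$. If
$\pi/\Lambda$ is not cyclic, then $e_1\notin\Lambda$, and we may take $b=e_1$.
The subgroup $\Lambda_1=\Lambda+\gen{e_1}$ has cyclic quotient. So it contains a
subgroup $\Lambda_2$ with $\pi/\Lambda_2\cong\ZZ/\delta$. By (A), we may replace
$E_\Lambda[b]$ by $E_{\Lambda_2}[b_2]$, where $b_2$ generates
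$\Lambda_1/\Lambda_2$.

Since $C$ is primitive, $b$ generates $\pi/(\Lambda+\Lambda')$. By (B), we may
assume that it generates the cyclic group $\pi/\Lambda$. Then
$\Lambda(E_\Lambda[b])=\pi$.

Let $A_1$ and $A_2$ be the \'etale covers belonging to the subgroups
$\gen{(\delta-1)e_1,e_2}$ and $\gen{e_1,\delta'e_2}$. They have degrees
$\delta-1$ and $\delta'$, and the two subgroups generate $\pi$. By (A), we may
replace $E_\Lambda[b]$ by $A_1\cup E$. So $C$ contains a chain
\[
  A_1\;\text{---}\;E\;\text{---}\;E_{\Lambda'}.
\]
The subcurve $E\cup E_{\Lambda'}$ has degree $\delta'+1\equiv1-\delta$, which is
prime to $p$. By (A), we may replace it by $A_2\cup E$, and attach $A_1$ to
$A_2$. So $C$ contains a chain
\[
  A_1\;\text{---}\;A_2\;\text{---}\;E.
\]
The subcurve $A_1\cup A_2$ has degree $d-1$, which is prime to $p$, and its
fundamental group maps onto $\pi$. It therefore lies on the unique primitive
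component $C_0$ of $\M_{2,d-1}(E)$. Hence $C$ contains $T(C_0,E)$, which does not
depend on $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
(a) The subgroup $\Lambda(X)$ is a deformation invariant. The separable covers
with $\Lambda(X)=\Lambda$ are the composites of the primitive covers of
$E_\Lambda$ with $E_\Lambda\to E$. By Theorem \ref{main} they form an irreducible
family, and the simply branched ones form an open subset of it.

(b) Let $E$ vary over the moduli stack of elliptic curves. The stack of primitive
covers is smooth over it, because the obstruction group in the proof of Lemma
\ref{dim} (iii) vanishes. So every irreducible component dominates the base. The
generic elliptic curve is ordinary, so the geometric generic fibre is irreducible
by Theorem \ref{main}. Hence the whole stack is irreducible, and so is its image
in the moduli space of curves.
\end{proof}

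\subsection{Open problems}\label{open}

We used that $p$ is odd in the exceptional case of Proposition \ref{genus2}, in
Lemma \ref{loop}, and in Case 2 above. All three concern supersingular curves
only.

\begin{prob}
Determine the components of $\HH_{g,d}(E)$ for the supersingular curve $E$ in
characteristic $2$.
\end{prob}

For a base curve $Y$ of genus at least two, Lemma \ref{dim} fails. Inseparable
covers of $Y$ can have more moduli than separable covers of the same genus and
degree, so the nodes of a limit need not be smoothable independently.

\begin{prob}
Let $Y$ be a curve of genus at least two in odd characteristic $p\leq d$. Is the
space of simply branched covers of $Y$ with monodromy group $S_d$ irreducible
when the number of branch points is large?
\end{prob}

\end{document}
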